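\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.85in]{geometry}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\dt}{\partial_t}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Decay and regularity of viscous surface waves]{Decay is equivalent to regularity for periodic viscous surface waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of the nonlinear free boundary Navier--Stokes equations for a horizontally periodic fluid layer. The restoring force at the surface is $g+\sigma(-\Delta)^r$, which includes the classical problem without surface tension. For $r\ge1/2$ the energy decays exponentially. For $r<1/2$ we prove that it decays at a given algebraic or stretched exponential rate if and only if the free surface has a corresponding Sobolev or Gevrey regularity. In particular, without surface tension the energy is $O(e^{-c\sqrt t})$ for some $c>0$ exactly when the surface is real analytic at positive times, and $\sqrt t$ is the sharp order for generic analytic data. We also show that every solution that does not decay exponentially is asymptotic to a solution of the linearized problem, with relative error tending to zero.
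\end{abstract}

\maketitle

\section{Introduction}

\subsection{The free boundary problem}

Let $N=d+1\ge2$ and $\ell>0$, and give $\Sigma=(\mathbb R/2\pi\mathbb Z)^d$ its normalized measure. A viscous incompressible fluid occupies
\[
\Omega(t)=\{(x,y)\in\Sigma\times\mathbb R \mid 0<y<\ell+h(x,t)\},\qquad \int_\Sigma h=0 .
\]
Its velocity $u=(u',u_N)$, its pressure $p$ (with the hydrostatic part removed), and $h$ satisfy
\begin{equation}\label{ns}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla p=\Delta u,\quad \dv u=0&\text{in }\Omega(t)\\
\dt h=u\cdot\mathcal N,\quad (pI-\D u)\mathcal N=M(h)\mathcal N&\text{on }\{y=\ell+h\}\\
u=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
Here $\D u=\nabla u+\nabla u^T$, $\mathcal N=(-\nabla h,1)$, and $M=g+\sigma(-\Delta)^r$ has symbol $\mu(k)=g+\sigma|k|^{2r}$. We take $g>0$ and either $\sigma=r=0$, or else $\sigma>0$ and $0<r\le1$. The first choice is the viscous surface wave problem without surface tension. The second gives the operators introduced by Tice--Zbarsky \cite{TZ} to interpolate between gravity and linearized surface tension. The energy obeys
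\begin{equation}\label{energy}
E(t)=\frac12\int_{\Omega(t)}|u|^2+\frac12\int_\Sigma hM(h),\qquad E'(t)=-\frac12\int_{\Omega(t)}|\D u|^2 .
\end{equation}
Our goal is to determine how fast $E$ tends to zero.

\subsection{Stability and known decay rates}

The local theory goes back to Beale \cite{B1}. For horizontally infinite layers, global existence and algebraic decay were proved in \cite{B2,BN} with surface tension and in \cite{GT2,Wang,Gui} without it. For periodic layers with surface tension, Nishida--Teramoto--Yoshihara \cite{NTY} proved exponential decay. For periodic layers without it, Hataya \cite{Hat} obtained a fixed algebraic rate. Guo--Tice \cite{GT1} then proved almost exponential decay: any algebraic rate is achieved if the data are small in a sufficiently high Sobolev norm. See also Tan--Wang \cite{TW}.

Tice--Zbarsky \cite{TZ} explained this difference at the linear level. They showed that the linearization of \eqref{ns} damps high frequencies at a rate comparable to $|k|^{2r-1}$, so that uniform exponential decay sets in at $r=1/2$. For a related inertialess model, the two-phase gravity Stokes problem, Gancedo--Granero-Belinch\'on--Salguero \cite{GGS} proved algebraic decay for small Sobolev data and the bound $e^{-c\sqrt t}$ for small analytic data.

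To our knowledge, the decay estimates available for the nonlinear periodic problem without surface tension are all upper bounds. They do not give the true rate of a solution, or say whether it could be exponential. The linear theory does not settle this directly, for two reasons. When $r<1/2$ the damping rates accumulate at zero. Moreover, the damping then has negative order, while the nonlinear term $u'\cdot\nabla h$ has order one.

\subsection{Main results and discussion}

All our results concern data that are small in one fixed Sobolev norm. Theorem \ref{thm:global} constructs the global solutions and shows that they decay exponentially if $r\ge1/2$. Now suppose that $r<1/2$, and put $\theta=1-2r$. For $0<\gamma\le1$ let $G^\gamma$ be the Gevrey class of those $h$ with $\sum_k e^{c|k|^\gamma}|\hat h(k)|^2<\infty$ for some $c>0$. Thus $G^1$ consists of the real analytic functions.

The main result is Theorem \ref{thm:main}. For a fluid released from rest it says that, for all $\beta>1$ and $0<\gamma\le1$,
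\begin{align}
\int_0^\infty t^{\beta-1}E(t)\,dt<\infty&\iff h_0\in H^{r+\beta\theta/2},\label{i1}\\
E(t)\le C\exp\big(-ct^{\gamma/(\gamma+\theta)}\big)\text{ for some }C,c>0&\iff h_0\in G^\gamma.\label{i2}
\end{align}
For an arbitrary small initial velocity the same equivalences hold with $h(\cdot,1)$ in place of $h_0$. No smallness is required in the spaces on the right. Without surface tension, each row of the following table is an equivalence.
\[
\begin{array}{|c|c|}\hline
\text{Free surface}&\text{Energy}\\ \hline
H^\varsigma,\ \varsigma>1/2& t^{2\varsigma-1}E\in L^1\\ \hline
C^\infty&\text{decays faster than every power of }t\\ \hline
G^\gamma&O(\exp(-ct^{\gamma/(\gamma+1)}))\\ \hline
\text{Real analytic}&O(\exp(-c\sqrt t))\\ \hline
\end{array}
\]
In particular, a surface that is not real analytic never relaxes exponentially from rest. Hence almost exponential decay cannot be improved to exponential decay for smooth data, and $r=1/2$ is the exact threshold for the nonlinear problem.

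Two further results complete the picture. Theorem \ref{thm:generic} shows that generic small analytic surfaces, released from rest, satisfy
\[
-\infty<\limsup_{t\to\infty}\,t^{-1/(2-2r)}\log E(t)<0 .
\]
Thus exponential decay is exceptional even in the analytic class. Theorem \ref{thm:profile} shows that every small solution that does not decay exponentially satisfies
\[
E(t)=\frac{1+o(1)}2\sum_k\mu(k)|a_k|^2e^{-2\nu_kt},\qquad \nu_k\sim\frac{\mu(k)}{2|k|},
\]
for some coefficients $a_k$, where the $-\nu_k$ are eigenvalues of the linearized problem. We do not characterize the exceptional analytic data that decay faster, and we have not tried to minimize the regularity in the smallness assumption.

The main tool is a weighted estimate in which the surface is propagated \emph{backward} in time while the velocity is propagated forward (Proposition \ref{prop:lin}). At frequency $k$ the surface is barely damped before time $|k|^\theta$, so decay at that time bounds the earlier amplitude. The difficulty is to do this at all frequencies at once, in the presence of transport, and with constants independent of the regularity being measured.

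Several ingredients are borrowed. We flatten the domain as in \cite{B2}, split the transport term as in \cite{Bony}, and use time-dependent Gevrey weights as in \cite{FT,LO}. Our forward Lyapunov functional is a variant of the one in \cite{TZ}. Theorem \ref{thm:profile} is in the tradition of Levinson \cite{Lev} and Foias--Saut \cite{FS}, but there is no spectral gap here. For the Navier--Stokes equations in $\mathbb R^N$, algebraic decay has been characterized through the \emph{low} frequencies of the data \cite{Wie,Ska,Bra} and studied by Baire category \cite{BPZ}. The equivalences \eqref{i1}--\eqref{i2} are high frequency counterparts of those results.

\section{Preliminaries}

Fix $s\ge d+7$. Unless stated otherwise, constants depend only on $N,\ell,g,\sigma,r,s$. We work on time intervals $(0,T)$ with $T\ge1$, and constants do not depend on $T$. We write $\Omega=\Sigma\times(0,\ell)$ and
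\[
\jk=1+|k|,\qquad\lambda(k)=\mu(k)/\jk\asymp\jk^{2r-1},\qquad \bar r=1+\max\{r,1/2\}.
\]
Thus $\jk^{2\bar r}\asymp\jk^3(1+\lambda)$ and $1\ls\mu\ls\jk^2$.

\subsection{Fourier modes and function spaces}

A hat denotes the Fourier coefficient in $x$. At a fixed frequency $k\in\mathbb Z^d$ we often drop it and read $\nabla=(ik,\partial_y)$. For functions of $y\in(0,\ell)$, let $(\cdot,\cdot)$ be the $L^2$ inner product and set
\[
|f|_j=\sum_{i=0}^j\jk^{j-i}\|\partial_y^if\|_{L^2},\qquad\fa(v,\varphi)=\tfrac12(\D v,\D\varphi).
\]
Let $\mathcal V_k$ be the space of divergence-free $H^1$ fields that vanish at $y=0$. Uniformly in $k$,
\begin{equation}\label{korn}
\jk^{1/2}\|f\|_{L^\infty}\ls|f|_1,\qquad\qquad\fa(v,v)\asymp|v|_1^2\quad\text{if }v|_{y=0}=0 .
\end{equation}
The second estimate is Korn's inequality on $\Omega$ applied to one mode; see \cite[Lemma 2.7]{B1} and \cite[Section 2.3]{TZ}. For functions of time define
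\[
\|\psi\|_{Y_k}^2=\jk\|\psi\|_{L^2_t}^2+[\psi]^2,\qquad[\psi]^2=\iint_{|t-t'|\le1}\frac{|\psi(t)-\psi(t')|^2}{|t-t'|^{3/2}}\,dt\,dt' .
\]
Splitting the integral at $|t-t'|=\jk^{-2}$ gives
\begin{equation}\label{Yint}
\|\psi\|_{Y_k}\ls\jk^{1/2}\|\psi\|_{L^2_t}+\jk^{-3/2}\|\dt\psi\|_{L^2_t}.
\end{equation}
We also use the standard parabolic trace estimates
\begin{equation}\label{trace}
\sup_t|u|_1+\big\|\nabla u|_{y=\ell}\big\|_{Y_k}\ls\big\||\dt u|_0+|u|_2\big\|_{L^2_t}.
\end{equation}
To see that the second is uniform in $k$, extend $u$ to all times by reflection and cutoff, and take the Fourier transform $t\mapsto\zeta$. Then use $\Lambda|\partial_yf(\ell)|^2+\Lambda^3|f(\ell)|^2\ls\Lambda^4|f|_0^2+|\partial_y^2f|_0^2$ with $\Lambda^2=|\zeta|+\jk^2$.

For $z=(u,p,h)$ on $\Omega$ put
\[
\mathsf D_k=|\dt\hat u|_0+|\hat u|_2+|\hat p|_1,\qquad\mathsf E_k=|\hat u|_1+\jk^{\bar r}|\hat h|+\jk^{1/2}|\dt\hat h| .
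\]
Given a weight $w(t,k)>0$, we measure solutions and initial data by
\[
\|z\|_w^2=\sup_{t\le T}\sum_kw^2\mathsf E_k^2+\int_0^T\sum_kw^2\mathsf D_k^2\,dt,\qquad
\|(v_0,h_0)\|_w^2=\sum_kw(0,k)^2\big(|\hat v_0|_1^2+\jk^{2\bar r}|\hat h_0|^2\big).
\]
Initial data are always assumed to satisfy $\dv v_0=0$, $v_0|_{y=0}=0$, and $\int_\Sigma h_0=0$.

\subsection{Flattening the domain}

Fix a smooth $\chi$ that equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Let $\bar h$ have Fourier coefficients $\hat h(k)\chi(\jk(\ell-y)/\ell)$. At frequency $k$,
\begin{equation}\label{ext}
\|\nabla^j\bar h\|_{L^\infty_y}\ls\jk^j|\hat h|,\qquad|\nabla^j\bar h|_0\ls\jk^{j-1/2}|\hat h|\qquad(j\le2).
\end{equation}
We compose $u$ and $p$ with $(x,y)\mapsto(x,y+\bar h)$ and keep their names. With $J=1+\partial_y\bar h$, each space or time derivative $\partial$ becomes $\partial^h=\partial-J^{-1}(\partial\bar h)\partial_y$. Note that $J=1$ on $\{y=\ell\}$.

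Incompressibility becomes $\dv V=0$, where
\[
V=u-R,\qquad R=(-\partial_y\bar h\,u',\ u'\cdot\nabla_x\bar h),\qquad\dv R=\nabla_x\bar h\cdot\partial_yu'-\partial_y\bar h\,\dv_xu' .
\]
For small $h$ the fields $V$ and $u$ determine each other pointwise, so we prescribe the initial velocity through $v_0=V(0)$. Release from rest means $v_0=0$.

After multiplication by $J^3$, the momentum equation reads $\dt u+\dv(pI-\D u)=f$. Here $f$ is a polynomial of degree at most five. Each of its terms is one of
\[
\nabla\bar h\,\dt u,\quad\nabla\bar h\,\nabla^2u,\quad\nabla\bar h\,\nabla p,\quad\nabla^2\bar h\,\nabla u,\quad\dt\bar h\,\nabla u,\quad u\,\nabla u,
\]
multiplied by a monomial in $\nabla\bar h$. The stress condition is equivalent to the pair of equations $p-M(h)=(\D^hu\,\mathcal N)_N$ and $(\D^hu\,\mathcal N)'=-(\D^hu\,\mathcal N)_N\nabla h$. It can therefore be written $(pI-\D u)e_N=M(h)e_N+H$, where $H$ is a sum of terms $(\nabla h)^j\nabla u$ with $1\le j\le3$.

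Write $k\sim k'$ if $k\ne0$ and $|k-k'|\le\frac12\min\{|k|,|k'|\}$, and define
\[
\widehat{T_bh}(k)=\sum_{k'\sim k}i\hat b(k-k')\cdot k'\,\hat h(k').
\]
Put $b(z)=u'|_{y=\ell}$ and $F=T_{b(z)}h-b(z)\cdot\nabla h$. In $F$, only interactions with $|k|,|k'|\le3|k-k'|$ occur. Let $\Pi$ remove the mean over $\Sigma$. Then \eqref{ns} becomes
\begin{equation}\label{L}
\begin{cases}
\dt u+\dv(pI-\D u)=f,\quad\dv(u-R)=0&\text{in }\Omega\\
(pI-\D u)e_N=M(h)e_N+H,\quad\dt h+T_bh=\Pi(u_N+F)&\text{on }\{y=\ell\}\\
u=0&\text{on }\{y=0\}\\
(u-R,h)=(v_0,h_0)&\text{at }t=0,
\end{cases}
\end{equation}
with $b=b(z)$ and $\F:=(f,R,H,F)=\F(z)$. The projection $\Pi$ changes nothing here, since $T_bh$ and $V_N|_{y=\ell}=u\cdot\mathcal N$ have mean zero.

We will also view \eqref{L} as a linear problem with given real $b$ and given $\F$, where $R|_{y=0}=0$. With $\tilde w=(1+t)w$, the norm of the forcing is
\begin{multline*}
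\tn\F_w^2=\int_0^T\sum_k\tilde w^2\big(|\hat f|_0+|\dt\hat R|_0+|\hat R|_1+|\dv\hat R|_1+\jk^{3/2}|\hat F|\big)^2dt\\
+\sum_k\|\tilde w\hat H\|_{Y_k}^2+\sup_t\sum_kw^2\big(|\hat R|_1+\jk^{1/2}|\hat F|\big)^2 .
\end{multline*}

\subsection{Weights and product estimates}

Let $w>0$, $\omega\ge1$ and $q\ge0$ be functions of $(t,|k|)$, with $w,\omega$ locally Lipschitz in $t$ and $\omega(k+l)\le\omega(k)\omega(l)$. We call $(w,\omega,q)$ \emph{admissible} if at each time
\begin{align}
&|\dt\log w|\le\delta_0\jk,\qquad|\dt\log\omega|\le\jk,\tag{A1}\\
&w(k)\le C_0\,\omega(k-k')\,w(k')&&\text{if }|k-k'|\le4|k'|,\tag{A2}\\
&|\log w(k)-\log w(k')|\le C_0(1+q(k))|k-k'|/|k|&&\text{if }k\sim k'.\tag{A3}
\end{align}
We call it \emph{strongly admissible} if, in addition, (A2) holds for all $k,k'$. The constant $C_0$ depends only on $s$ and is large enough for the explicit weights of Section \ref{sec:nl}. The constant $\delta_0\in(0,1)$ is fixed in Proposition \ref{prop:lin}, independently of $C_0$. Smallness will be measured with the weight
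\[
\omega^\sharp=(1+t)^2\jk^{d+2}\omega .
\]
Since $\sum\jk^{-d-1}<\infty$,
\begin{equation}\label{low}
\sum_k\jk\Big(\|(1+t)^2\omega\,\mathsf D_k\|_{L^2_t}+\|(1+t)^2\omega\,\mathsf E_k\|_{L^\infty_t}\Big)\ls\|z\|_{\omega^\sharp}.
\end{equation}

\begin{lem}\label{lem:prod}
Let $(w,\omega,q)$ be admissible and $\|z\|_{\omega^\sharp},\|\tilde z\|_{\omega^\sharp}\le\eta\le1$. Then $\tn{\F(z)}_w\ls\eta\|z\|_w$. If the triple is strongly admissible, then also
\[
\tn{\F(z)-\F(\tilde z)}_w\ls\eta\|z-\tilde z\|_w,\qquad\tn{(0,0,0,T_{b(z)}\tilde h)}_w\ls\|z\|_w\|\tilde z\|_{\omega^\sharp},
\]
and the last estimate requires no smallness.
\end{lem}

\begin{proof}
Each component of $\F$ is a finite sum of $n$-linear expressions with $2\le n\le5$. We treat $R$ as a single bilinear expression. List first the factor containing $\dt u$, $\nabla^2u$, $\nabla p$ or $\nabla u$; in $R$ and $F$ list $u$ first. Insert modes $k_1,\dots,k_n$ with sum $k$, and let $\Lambda=\max_j\langle k_j\rangle$. By \eqref{korn}, \eqref{ext}, and H\"older's inequality in $y$, their contributions satisfy
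\begin{equation}\label{modal}
\begin{gathered}
|f|_0+|\dt R|_0+|R|_1+|\dv R|_1+\jk^{3/2}|F|+\Lambda^{1/2}|H|\ls\mathsf D_{k_1}\mathsf E_{k_2}\cdots\mathsf E_{k_n},\\
|R|_1+\jk^{1/2}|F|\ls\mathsf E_{k_1}\mathsf E_{k_2}.
\end{gathered}
\end{equation}
Here $\nabla^2\bar h$ and $\nabla\dt\bar h$ are placed in $L^2_y$, and for $F$ we use $|k|\le3|k_1|$.

Now select an index $i$. For the first estimate take the first $i$ at which $|k_i|$ is largest, so that $|k-k_i|\le4|k_i|$. For the second, telescope and take the position of $z-\tilde z$. Set $w_i=w(t,k_i)$, and $w_j=(1+t)\omega(t,k_j)$ for $j\ne i$. By (A1) and (A2),
\[
\tilde w(t,k)=\Theta(t)\,w_1\cdots w_n,\qquad0<\Theta\le C_0,\qquad|\Theta'|\ls\Lambda .
\]
Apply Minkowski's inequality in the frequencies $k_j$, $j\ne i$. Once they are fixed, the $\ell^2$ sum in $k$ is a sum in $k_i$. Then \eqref{modal} and \eqref{low} bound every part of the norm except $[\tilde w\hat H]$.

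A term of $\tilde w\hat H$ has the form $\Theta\psi_1\cdots\psi_n$, where $\psi_1=w_1\nabla\hat u(k_1)|_{y=\ell}$ and $\psi_j=iw_jk_j\hat h(k_j)$ for $j\ge2$. Telescope its increment between $t$ and $t'$, and sum over frequencies as before. There are three kinds of terms.

If the increment falls on $\Theta$, use $\int\min\{1,\Lambda|t|\}^2|t|^{-3/2}dt\ls\Lambda$ and the bound for $\Lambda^{1/2}|H|$ in \eqref{modal}. If it falls on $\psi_1$, use $[\psi_1]\ls\|w_1\mathsf D_{k_1}\|_{L^2_t}$, which follows from \eqref{trace} and (A1), and put the other factors in $L^\infty_t$. If it falls on a surface factor, note that $\jk^{3/2}w\hat h$ and $\jk^{1/2}\dt(w\hat h)$ are bounded in $L^\infty_t\ell^2$ by $C\|z\|_w$. By Cauchy--Schwarz,
\[
\big\||k|\big((w\hat h)(t)-(w\hat h)(t')\big)\big\|_{\ell^2}\ls|t-t'|^{1/2}\|z\|_w .
\]
The analogous bound holds for a single mode with the weight $(1+t)\omega$. We put $\psi_1$ in $L^2_t$ and use the local integrability of $|t-t'|^{-1/2}$.

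Finally, $T_{b(z)}\tilde h$ obeys the bounds for $F$ in \eqref{modal} with an extra factor $\langle k_2\rangle$. Take $i=1$; then \eqref{low} accommodates this factor.
\end{proof}

\begin{lem}\label{lem:comm}
Let $(w,\omega,q)$ be admissible, let $b$ be real, and put $\varrho=\jk^{\bar r}w$ and $\mathsf b=\sum_l\langle l\rangle\omega(l)|\hat b(l)|$. Then
\[
\|\jk^{-1}\varrho\,\widehat{T_bh}\|_{\ell^2}\ls\mathsf b\,\|\varrho\hat h\|_{\ell^2},\qquad
\Big|\re\sum_k\varrho^2\,\widehat{T_bh}\,\overline{\hat h}\Big|\ls\mathsf b\sum_k(1+q)\varrho^2|\hat h|^2,
\]
the latter provided that $\jk\varrho\hat h\in\ell^2$.
\end{lem}

\begin{proof}
The first bound follows from (A2) and Young's inequality. For the second, exchange $k$ and $k'$, conjugate, and use $\hat b(-l)=\overline{\hat b(l)}$. With $e^x=\varrho(k)/\varrho(k')$, the quantity to be estimated becomes
\[
\frac12\re\sum_{k\sim k'}i\hat b(k-k')\cdot(k'e^x-ke^{-x})\,(\varrho\hat h)(k')\,\overline{(\varrho\hat h)(k)} .
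\]
By (A2) and (A3),
\[
|k'e^x-ke^{-x}|\le(|k-k'|+2|k||x|)e^{|x|}\ls|k-k'|\,\omega(k-k')\big(1+\min\{q(k),q(k')\}\big).
\]
Young's inequality finishes the proof.
\end{proof}

\section{Analysis of the linear problem}

\subsection{The Stokes system at a fixed frequency}

The following is classical $L^2$ maximal regularity. We include a proof because we need uniformity in $k$ and $T$.

\begin{lem}\label{lem:stokes}
Fix $k$, let $v_0\in\mathcal V_k$ and $R|_{y=0}=0$, and suppose the right side of the estimate below is finite. Then the problem
\[
\dt u+\dv(pI-\D u)=f,\quad\dv(u-R)=0,\quad(pI-\D u)e_N|_{y=\ell}=H,\quad u|_{y=0}=0,\quad(u-R)|_{t=0}=v_0
\]
has a unique solution, and
\[
\sup_t|u|_1+\|\mathsf D_k\|_{L^2_t}\ls|v_0|_1+\big|R|_{t=0}\big|_1+\big\||f|_0+|\dt R|_0+|\dv R|_1\big\|_{L^2_t}+\|H\|_{Y_k}.
\]
\end{lem}

\begin{proof}
Define
\[
(BG)_N(y)=\int_0^ye^{-|k|(y-y')}G(y')\,dy',\qquad(BG)'=-i\frac k{|k|}(BG)_N,
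\]
with $(BG)'=0$ if $k=0$. Then $\dv BG=G$, $BG|_{y=0}=0$, and $|BG|_{j+1}\ls|G|_j$ for $j=0,1$. An integration by parts gives $|B\dv R|_0\ls|R|_0$. Subtracting $B\dv R$ from $u$ and using \eqref{trace}, we reduce to $R=0$. The weak form of the problem is then
\begin{equation}\label{weak}
(\dt u,\varphi)+\fa(u,\varphi)+H\cdot\overline{\varphi(\ell)}-(f,\varphi)=0\qquad\text{for all }\varphi\in\mathcal V_k .
\end{equation}

We first bound $|\dt u|_0+\jk|u|_1$ in $L^2_t$. If $H=0$, this follows from the Galerkin method upon testing with $\dt u$ and $\jk^2u$. If $f=v_0=0$, extend $H$ by zero to $\mathbb R$; this is bounded on $H^{1/4}$, uniformly in $T\ge1$. Take the Fourier transform $t\mapsto\zeta$ and solve by Lax--Milgram. With $\Lambda^2=|\zeta|+\jk^2$, testing with $u$ gives
\[
\Lambda^2|u|_0^2+|u|_1^2\ls|H||u(\ell)|\ls\Lambda^{-1/2}|H|\big(\Lambda^2|u|_0^2+|u|_1^2\big)^{1/2}.
\]
Hence $\Lambda^4|u|_0^2+\Lambda^2|u|_1^2\ls\Lambda|H|^2$, and Plancherel's theorem gives the bound. This solution vanishes for $t\le0$, because $|u|_0$ is nonincreasing and square integrable there.

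The left side of \eqref{weak} vanishes on $\mathcal V_k$, and $B$ is a right inverse of the divergence. So there is a $p\in L^2$ such that this left side equals $(p,\dv\varphi)$ for every $\varphi\in H^1$ with $\varphi(0)=0$. Taking $\varphi=Bp$ yields
\[
\jk|p|_0\ls|\dt u|_0+|f|_0+\jk|u|_1+\jk^{1/2}|H| .
\]
The horizontal equations, the divergence condition, and the vertical equation now bound $\partial_y^2u'$, $\partial_y^2u_N$ and $\partial_yp$, in this order. The supremum is bounded by \eqref{trace}. Uniqueness follows by testing with $u$.
\end{proof}

For $k\ne0$ let $\phi_k\in\mathcal V_k$ be the steady response to a unit normal load, defined by $\fa(\varphi,\phi_k)=\varphi_N(\ell)$ for all $\varphi\in\mathcal V_k$. Its vertical component $\psi$ solves $(\partial_y^2-|k|^2)^2\psi=0$. The boundary conditions are $\psi=\psi'=0$ at $y=0$, together with $\psi''+|k|^2\psi=0$ and $3|k|^2\psi'-\psi'''=|k|^2$ at $y=\ell$. Solving gives the classical formula (see \cite{Orc})
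\begin{equation}\label{mk}
m_k:=\fa(\phi_k,\phi_k)=\psi(\ell)=\frac1{2|k|}\,\frac{\sinh(|k|\ell)\cosh(|k|\ell)-|k|\ell}{\cosh^2(|k|\ell)+|k|^2\ell^2}\asymp\jk^{-1}.
\end{equation}
By \eqref{korn} it follows that
\begin{equation}\label{phi}
|(v,\phi_k)|\ls\jk^{-3/2}|v|_0\le\jk^{-5/2}|v|_1 .
\end{equation}

\subsection{Estimates forward and backward in time}

Put
\[
\mathbf H(t)=\sum_kw^2\jk^{2\bar r}|\hat h|^2,\qquad\mathbf I=\int_0^T\sum_kw^2\jk^{2\bar r}\lambda|\hat h|^2\,dt .
\]
For a set $Q$ of pairs $(t,k)$, let $\mathbf I_Q$ be the part of $\mathbf I$ coming from $Q$.

\begin{prop}\label{prop:lin}
There are $\delta_0,A_0,\ep_1>0$ with the following property. Let $T<\infty$, let $(w,\omega,q)$ be admissible, and suppose $\sum_l\langle l\rangle\omega|\hat b(l)|\le\ep_1(1+t)^{-2}$. Let $z$ solve the linear problem \eqref{L}, with $\|z\|_w<\infty$.
\begin{enumerate}
\item[(a)] If $\dt\log w\le\delta_0\lambda+(1-q)(1+t)^{-2}$ for $k\ne0$, then
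\begin{equation}\label{fwd}
\|z\|_w+\mathbf I^{1/2}\ls\|(v_0,h_0)\|_w+\tn\F_w .
\end{equation}
\item[(b)] If $r<1/2$ and $\dt\log w\ge A_0\lambda1_{Q^c}+q(1+t)^{-2}$ for $k\ne0$, then
\begin{equation}\label{bwd}
\|z\|_w\ls\mathbf H(T)^{1/2}+\mathbf I_Q^{1/2}+\|(v_0,0)\|_w+\tn\F_w .
\end{equation}
\end{enumerate}
\end{prop}

The point of (b) is that $h_0$ appears only on the left.

\begin{proof}
Let $\mathcal R=\|(v_0,0)\|_w+\tn\F_w$ and $\varrho=\jk^{\bar r}w$.

\emph{Step 1: splitting the velocity.} Write $u=U+v$. Here $U$ solves the problem of Lemma \ref{lem:stokes} with data $(f,R,H,v_0)$, and $v$ solves it with boundary stress $M(h)e_N$ and all other data zero. Apply the lemma to $wU$. The extra force $(\dt w)U$ is absorbed by (A1) if $\delta_0$ is small. Apply it again to $(1+t)wU$; the further force $wU$ has just been bounded. Thus $U$ and its pressure have $\tilde w$-norm at most $C\mathcal R$. In particular, $G=\Pi(U_N|_{y=\ell}+F)$ satisfies
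\begin{equation}\label{G}
\|w\jk^{3/2}\hat G\|_{L^1_t\ell^2}+\|w\jk^{3/2}\hat G\|_{L^2_t\ell^2}\ls\mathcal R .
\end{equation}
At each $k\ne0$ we are left with $v|_{t=0}=0$ and
\begin{equation}\label{vh}
(\dt v,\varphi)+\fa(v,\varphi)+\mu h\overline{\varphi_N(\ell)}=0\quad(\varphi\in\mathcal V_k),\qquad\dt h=v_N(\ell)+\Gamma,\qquad\Gamma=G-T_bh .
\end{equation}
Test with $w^2v$. By \eqref{korn} and (A1), $\int w^2|v|_1^2\ls\int w^2\mu\lambda|h|^2$ if $\delta_0$ is small. Hence, for some constant $C_1$,
\begin{equation}\label{vN}
\int_0^Tw^2|v_N(\ell)|^2\,dt\le C_1^2\int_0^Tw^2\lambda^2|h|^2\,dt .
\end{equation}

By \eqref{Yint}, (A1), and $\mu\ls\jk^2$,
\[
\|w\mu h\|_{Y_k}\ls\jk^{1/2}\big(\|w\mu h\|_{L^2_t}+\|w\dt h\|_{L^2_t}\big).
\]
Square and sum over $k$. For the first term use $\jk\mu^2\ls\jk^{2\bar r}\lambda$. For the second use \eqref{G}--\eqref{vN} and Lemma \ref{lem:comm}. Lemma \ref{lem:stokes} then bounds $wv$ and its pressure, and the kinematic equation in \eqref{L} bounds $w\jk^{1/2}\dt\hat h$ in $L^\infty_t\ell^2$. We obtain
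\begin{equation}\label{reduce}
\|z\|_w^2\ls\sup_t\mathbf H+\mathbf I+\mathcal R^2 .
\end{equation}
It remains to estimate $\mathbf H$ and $\mathbf I$. To justify the computations below, first multiply $\varrho$ by $(1+\eta|k|)^{-1}$ and at the end let $\eta\to0$. Lemma \ref{lem:comm} holds uniformly in $\eta$, since it only compares frequencies $k\sim k'$.

\emph{Step 2: proof of (a).} From \eqref{vh},
\[
\dt\big(h+(v,\phi_k)\big)=\Gamma-\mu m_kh,\qquad\dt\big(|h|^2+\mu^{-1}|v|_0^2\big)=2\re\Gamma\overline h-2\mu^{-1}\fa(v,v).
\]
Set
\[
\mathcal L=|h+(v,\phi_k)|^2+C_2\big(|h|^2+\mu^{-1}|v|_0^2\big),\qquad\mathcal D=\lambda|h|^2+\mu^{-1}|v|_1^2 .
\]
By \eqref{mk} and \eqref{phi}, $\mu m_k|(v,\phi_k)|^2\ls\mu^{-1}|v|_1^2$. So for a fixed large $C_2$ we have $\mathcal L\asymp|h|^2+\mu^{-1}|v|_0^2$, $\lambda\mathcal L\ls\mathcal D$, and
\[
\dt\mathcal L+c\mathcal D\le2\re\Big(\Gamma\,\overline{(1+C_2)h+(v,\phi_k)}\Big).
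\]
Multiply by $\varrho^2$ and sum, writing $\mathbf L=\sum\varrho^2\mathcal L$ and $\mathbf D=\sum\varrho^2\mathcal D$. The time derivative of the weight contributes at most
\[
C\delta_0\mathbf D+2(1+t)^{-2}\Big(\mathbf L-\sum q\varrho^2\mathcal L\Big),
\]
with $C$ independent of $C_0$. We now fix $\delta_0$ so that the first term is absorbed. By Lemma \ref{lem:comm}, the pairing of $T_bh$ with $h$ is at most $C\ep_1(1+t)^{-2}\sum(1+q)\varrho^2\mathcal L$. Its $q$-part is absorbed by the negative term above if $\ep_1$ is small. By Lemma \ref{lem:comm} and \eqref{phi}, the pairing of $T_bh$ with $(v,\phi_k)$ is at most $C(1+t)^{-2}\sqrt{\mathbf L\mathbf D}$. For the terms with $G$ we use $\jk^{2\bar r}\asymp\jk^3(1+\lambda)$. The result is
\[
\mathbf L'+c\mathbf D\le C(1+t)^{-2}\mathbf L+C\|w\jk^{3/2}\hat G\|_{\ell^2}\sqrt{\mathbf L+\mathbf D}.
\]
Since $v|_{t=0}=0$, Gronwall's inequality and \eqref{G} give $\sup\mathbf L+\int\mathbf D\ls\mathbf H(0)+\mathcal R^2$. Together with \eqref{reduce}, this proves (a).

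\emph{Step 3: proof of (b).} Now $\bar r=3/2$ and $\lambda$ is bounded, so $\mathbf I<\infty$. By \eqref{vN},
\[
\int_0^T\sum_k\varrho^2|v_N(\ell)||h|\,dt\le C_1\mathbf I .
\]
Differentiate $\mathbf H$ using \eqref{vh}, and integrate over $(t,T)$. The $q$-part of the transport term is again absorbed by the derivative of the weight. Hence
\[
\mathbf H(t)+2A_0\int_t^T\sum_k1_{Q^c}\varrho^2\lambda|h|^2\le\mathbf H(T)+2C_1\mathbf I+C\ep_1\sup\mathbf H+C\mathcal R\sup\mathbf H^{1/2}.
\]
Take $A_0=C_1+1$. Setting $t=0$ gives
\[
2\mathbf I\le2A_0\mathbf I_Q+\mathbf H(T)+C\ep_1\sup\mathbf H+C\mathcal R\sup\mathbf H^{1/2}.
\]
Insert this into the previous inequality and take the supremum over $t$. For small $\ep_1$ we find $\sup\mathbf H+\mathbf I\ls\mathbf H(T)+\mathbf I_Q+\mathcal R^2$, and \eqref{reduce} proves (b).
\end{proof}

\section{The nonlinear problem}\label{sec:nl}

From now on a \emph{solution} is a real solution of \eqref{L} with $b=b(z)$ and $\F=\F(z)$, that is, a solution of \eqref{ns} in flattened coordinates.

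\subsection{Global solutions and the range $r\ge1/2$}

We first transfer the linear estimates.

\begin{prop}\label{prop:nl}
There is $\ep_2>0$ with the following property. Let $(w,\omega,q)$ be admissible, and let $z$ be a solution with $\|z\|_{\omega^\sharp}\le\ep_2$ and $\|z\|_w<\infty$. Then \eqref{fwd} and \eqref{bwd} hold, under their respective hypotheses on $w$, without the term $\tn\F_w$. Moreover $\sup_t\sum_kw^2|\hat V|_1^2\ls\|z\|_w^2$. If the triple is strongly admissible, the same is true for the difference of two such solutions.
\end{prop}

\begin{proof}
The hypothesis on $b(z)$ follows from \eqref{low}. Lemma \ref{lem:prod} lets us absorb the forcing, and it also bounds $R=u-V$. The difference $z-\tilde z$ solves \eqref{L} with drift $b(z)$ and forcing $\F(z)-\F(\tilde z)-(0,0,0,T_{b(z-\tilde z)}\tilde h)$. This forcing is absorbed in the same way.
\end{proof}

Our two basic weights are
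\[
W=\jk^{s-2}(\jk+\delta_1t)^2,\qquad w_0=\jk^{r-3/2},
\]
where $\delta_1>0$ is so small that $0\le\dt\log W\le\frac12\delta_0\min\{1,\lambda\}$. The triple $(W,1,0)$ is admissible and $(w_0,\jk^{3/2},0)$ is strongly admissible. Both satisfy the hypothesis of \eqref{fwd}. Since $s\ge d+7$,
\begin{equation}\label{room}
(1+t)^2\jk^{d+4}\ls W/\jk .
\end{equation}

\begin{thm}\label{thm:global}
Let $0\le r\le1$. There are $\ep,C_*>0$ such that, for real data with
\begin{equation}\label{small}
\sum_k\jk^{2s}\big(|\hat v_0|_1^2+\jk^{2\bar r}|\hat h_0|^2\big)\le\ep^2,
\end{equation}
there is a unique solution on $(0,\infty)$ with $\|z\|_W\le C_*\ep$. If $r\ge1/2$, then $E(t)\ls\ep^2e^{-ct}$ for some $c>0$.
\end{thm}

\begin{proof}
We first solve the linear problem \eqref{L}, for $b$ as in Proposition \ref{prop:lin} and for data and forcing of finite $W$-norm. Let $P$ project onto a large ball of frequencies. Replace $T_b$ by $PT_bP$, and project the data and the forcing. By \eqref{vN}, $v_N(\ell)$ is a bounded causal linear function of $h\in L^2_t$. So \eqref{vh} is a finite linear Volterra system, which is solvable by iteration. The proof of \eqref{fwd} applies uniformly in $P$ and $T$, and a weak limit solves \eqref{L}. It is unique by \eqref{fwd}.

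Let $\mathcal B$ be the set of real $z$ with $u|_{y=0}=0$, $\int_\Sigma h=0$ and $\|z\|_W\le C_*\ep$. It is complete for $\|\cdot\|_{w_0}$. Let $\mathcal Tz$ solve the linear problem with drift $b(z)$ and forcing $\F(z)$. By \eqref{fwd}, \eqref{room}, and Lemma \ref{lem:prod},
\[
\|\mathcal Tz\|_W\ls\ep+(C_*\ep)^2,\qquad\|\mathcal Tz-\mathcal T\tilde z\|_{w_0}\ls C_*\ep\|z-\tilde z\|_{w_0}.
\]
For $C_*$ large and $\ep$ small, $\mathcal T$ is a contraction on $\mathcal B$. If $r\ge1/2$ then $\inf\lambda>0$, and Proposition \ref{prop:nl} applies with $w=We^{ct/2}$ for small $c$ on every finite interval.
\end{proof}

We call these solutions \emph{small}. Below we may decrease $\ep$, but only in terms of $N,\ell,g,\sigma,r,s$. Small solutions are strong solutions and satisfy \eqref{energy}. Proposition \ref{prop:nl} with $w=W$ also gives
\begin{equation}\label{IW}
\int_0^\infty\sum_kW^2\jk^{2\bar r}\lambda|\hat h|^2\,dt\ls\ep^2 .
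\end{equation}

\subsection{Decay rates and regularity}

For the rest of the paper $0\le r<1/2$ and $\theta=1-2r$.

\begin{thm}\label{thm:main}
Let $z$ be a small solution, $\beta>1$, and $0<\gamma\le1$. Put $\varsigma=r+\beta\theta/2$ and $\kappa=\gamma/(\gamma+\theta)$.
\begin{enumerate}
\item The following are equivalent:
\[
\int_0^\infty t^{\beta-1}E(t)\,dt<\infty;\qquad h(t)\in H^\varsigma\text{ for all }t>0;\qquad h(1)\in H^\varsigma .
\]
If $\sum\jk^{2\varsigma-3}|\hat v_0|_1^2<\infty$, they are also equivalent to $h_0\in H^\varsigma$.
\item The following are equivalent:
\[
E(t)\le Ce^{-ct^\kappa}\text{ for some }C,c>0;\qquad h(t)\in G^\gamma\text{ for all }t>0;\qquad h(1)\in G^\gamma .
\]
If $\sum e^{c|k|^\gamma}|\hat v_0|_1^2<\infty$ for some $c>0$, they are also equivalent to $h_0\in G^\gamma$.
\end{enumerate}
The number $\ep$ in \eqref{small} does not depend on $\beta$ or $\gamma$.
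\end{thm}

\begin{proof}
We treat the two cases together. We refer to the first condition as \emph{decay}. We call a surface \emph{regular} if it lies in $H^\varsigma$, respectively $G^\gamma$. We call a field $V$ \emph{regular} if it satisfies the condition stated for $v_0$.

\emph{Step 1: the weights.} Take parameters $A,\tau>0$, $K\ge1$, and $t_0\in[0,1]$, and write $|k|_K=\min\{|k|,K\}$. Define
\[
X=1+\tau\xi(t)|k|_K^\alpha+\delta t,\qquad q=\tau\xi|k|_K^\alpha\Psi'(X),
\]
with the following choices, in which $\beta'=(\beta-1)/2$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{Case}&\alpha&\Psi(X)&\delta&w&\omega\\ \hline
(1)&\theta&\beta'\log X&A\tau/\beta'&w_0(1+|k|_K)^{\theta/2}e^{\Psi(X)}&\jk^2\\ \hline
(2)&\gamma+\theta&X^\kappa&A\tau^{1-\kappa}&W\jk^{-1}e^{\Psi(X)}&\exp((\tau\xi)^\kappa|k|_K^\gamma)\\ \hline
\end{array}
\]
In case (1) we read $\kappa=1$ in the remaining formulas of this step. The \emph{forward} and \emph{backward} weights correspond respectively to
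\[
\xi(t)=e^{-t/(1+t)}\qquad\text{and}\qquad\xi(t)=e^{t/(1+t)}\min\{t/t_0,1\}^{1/\kappa},
\]
where the last factor is omitted if $t_0=0$. The truncation at $K$ ensures that $\|z\|_w<\infty$ on every finite interval.

We claim that $(w,\omega,q)$ is admissible for all $K$ once $\tau$ is small in terms of $A,t_0,\beta,\gamma$, and that $C_0$ does not depend on these parameters.

For (A1), the quantity $|\dt\Psi(X)|$ is at most $\beta'\tau|\xi'||k|+A\tau$ in case (1), and at most $\tau^\kappa|(\xi^\kappa)'||k|+\delta$ in case (2). The latter also bounds $|\dt\log\omega|$. The coefficients tend to zero with $\tau$.

For (A3), if $k\sim k'$ then $\Psi'$ varies by at most an absolute factor between $X(k)$ and $X(k')$. Also $\big||k|_K^\alpha-|k'|_K^\alpha\big|\le C|k|_K^\alpha|k-k'|/|k|$, with $C$ absolute because $\alpha\le2$.

For (A2) in case (2), the function $x\mapsto(1+\delta t+x^{1/\kappa})^\kappa$ is $1$-Lipschitz and $|\cdot|_K^\gamma$ is subadditive. So $\omega$ is submultiplicative and
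\begin{equation}\label{sub}
e^{\Psi(X(k))}\le\omega(k-k')\,e^{\Psi(X(k'))}\qquad\text{for all }k,k' .
\end{equation}
For (A2) in case (1), let $l=k-k'$ with $|l|\le4|k'|$. If $e\beta'\tau\,25^{\beta'}\le1$, then
\[
\big(X(k)/X(k')\big)^{\beta'}\le\min\{5^{\beta'},\exp(e\beta'\tau|l|)\}\le e\langle l\rangle^{1/2},
\]
as one sees by comparing $\langle l\rangle$ with $25^{\beta'}$. The other factors of $w$ cost at most $\sqrt5\,\langle l\rangle^{3/2}$. This proves the claim.

In both cases
\[
\dt\Psi(X)=\frac{\xi'}\xi\,q+\kappa A(\tau/X)^{\theta/\alpha}.
\]
For the forward weights, $\xi'/\xi=-(1+t)^{-2}$ and the last term is at most $eA|k|_K^{-\theta}$. So the hypothesis of \eqref{fwd} holds if $A$ is fixed small and $K^\theta\ge(1+T)^2$.

For the backward weights, $\xi'/\xi\ge(1+t)^{-2}$. Let $Q=\{\tau\xi|k|_K^\alpha<1+\delta t\}$. Outside $Q$ we have $X\le2e\tau|k|^\alpha$, so the last term is at least $\kappa A|k|^{-\theta}/(2e)$. So the hypothesis of \eqref{bwd} holds if $A$ is fixed large. On the other hand,
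\begin{equation}\label{onQ}
X\le2+2\delta t\qquad\text{on }Q .
\end{equation}

\emph{Step 2: the smallness hypothesis.} In case (1), $\|z\|_{\omega^\sharp}\ls\ep$ by \eqref{room}, and Proposition \ref{prop:nl} applies directly.

In case (2), \eqref{room} gives $\omega^\sharp\le C_3w$ with $C_3$ independent of all the parameters. Fix $K$ and $T$. Then $\|z\|_w$ is a continuous function of $\tau\ge0$, and it is at most $eC_*\ep$ at $\tau=0$. Suppose that the right side of \eqref{fwd} or \eqref{bwd}, without the forcing, is $\ls\ep$ for all $\tau\le\tau_0$. For such $\tau$, Proposition \ref{prop:nl} shows that $\|z\|_w\le\ep_2/C_3$ implies $\|z\|_w\ls\ep$. As $\ep$ is small, continuity gives
\begin{equation}\label{boot}
\|z\|_w\ls\ep\qquad\text{for all }\tau\le\tau_0 .
\end{equation}
Below, $\tau_0$ may depend on the solution, but not on $K$ or $T$.

\emph{Step 3: regular data imply decay.} Assume $v_0$ and $h_0$ are regular, and use the forward weights.

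In case (1), $w(0,k)\le C_\beta\jk^{\varsigma-3/2}$, so the right side of \eqref{fwd} is bounded independently of $K$ and $T$. Also
\[
\int_0^T(1+\delta t)^{\beta-1}\sum_{|k|\le K}\big(|\hat u|_0^2+\mu|\hat h|^2\big)\,dt\ls\|z\|_w^2+\mathbf I .
\]
Let $K\to\infty$ and then $T\to\infty$.

In case (2), dominated convergence gives $\|(v_0,h_0)\|_w\ls\ep$ for all small $\tau$, uniformly in $K$. Then \eqref{boot} yields $E(t)\ls\ep^2\exp(-2(\delta t)^\kappa)$.

The same argument applies to $z(\cdot+1)$, whose $W$-norm is also $\ls\ep$. So decay also follows if $V(1)$ and $h(1)$ are regular.

\emph{Step 4: decay implies regularity.} Assume decay. Use the backward weights with any $t_0>0$, or with $t_0=0$ if $v_0$ is regular. When $t_0>0$ we have $X=1$ at $t=0$. So in either situation $\|(v_0,0)\|_w$ is bounded uniformly in $K$, and in case (2) it is $\ls\ep$ for small $\tau$.

In case (1), \eqref{onQ} and the bound $(1+|k|_K)^\theta\lambda\ls1$ give
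\[
\mathbf I_Q\le C_\beta\int_0^T(1+t)^{\beta-1}E\,dt,\qquad\mathbf H(T)\le C_{\beta,K}\,T^{\beta-1}E(T).
\]
For fixed $K$, the last quantity tends to zero along a sequence $T\to\infty$. Thus \eqref{bwd} bounds $\|z\|_w$ on $(0,\infty)$, independently of $K$.

In case (2), interpolate between the decay of $\|h\|_{H^r}$ and the bound on $\|h\|_{H^{s+3/2}}$. This gives $\sum W^2\jk|\hat h|^2\le C'e^{-c't^\kappa}$ for some $C',c'>0$ depending on the solution. By \eqref{onQ},
\[
\mathbf I_Q\le\int_0^\infty e^{2(2+2\delta t)^\kappa}\sum_kW^2\jk\lambda|\hat h|^2\,dt .
\]
Since $\delta\to0$ as $\tau\to0$, dominated convergence and \eqref{IW} give $\mathbf I_Q\ls\ep^2$ for $\tau\le\tau_0$, uniformly in $K$ and $T$. If $\tau_0$ is small and $K$ is fixed, then also $\mathbf H(T)\to0$ as $T\to\infty$, uniformly in $\tau\le\tau_0$. So \eqref{boot} holds for all large $T$, and hence on $(0,\infty)$.

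In both cases let $K\to\infty$. We conclude that $h(t)$ is regular for every $t\ge t_0$.

\emph{Step 5: regularity of $h(1)$ implies decay.} Use the backward weights with $t_0=T=1$. Now $\mathbf H(1)$ is bounded uniformly in $K$, and in case (2) it is $\ls\ep^2$ for small $\tau$ by dominated convergence. The same bounds hold for $\|(v_0,0)\|_w^2$ and, by \eqref{onQ}, for $\mathbf I_Q$. So $\|z\|_w$ is bounded uniformly in $K$, and $V(1)$ is regular by Proposition \ref{prop:nl}. Step 3 gives decay.

Steps 3--5 contain all the asserted implications.
\end{proof}

Since $E$ is nonincreasing, the integral condition in (1) implies $E(t)=o(t^{-\beta})$. Consequently
\[
\sup\{\beta\mid E(t)=O(t^{-\beta})\}=\frac{2(\varsigma^*-r)}{1-2r},\qquad\text{where }\varsigma^*=\sup\{\varsigma\mid h(1)\in H^\varsigma\}.
\]

\subsection{Sharpness for analytic data}

Theorem \ref{thm:main} leaves open whether analytic surfaces typically decay faster than it guarantees. We now show that they do not.

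\begin{thm}\label{thm:generic}
Let $L>0$ and $\kappa=1/(2-2r)$. Consider the Hilbert space of real mean-zero $h_0$ with norm $\|\jk^{s+3/2}e^{L|k|}\hat h_0\|_{\ell^2}$, and let $\mathcal A$ be its open ball of radius $\ep$ about $0$. There are $c_L,C_L>0$ such that, for all $h_0$ in a dense $G_\delta$ subset of $\mathcal A$, the solution with data $(0,h_0)$ satisfies
\[
-C_L\le\limsup_{t\to\infty}\,t^{-\kappa}\log E(t)\le-c_L .
\]
\end{thm}

\begin{proof}
Apply Step 3 of the previous proof with $\gamma=1$ and a fixed small parameter $\tau_1$ such that $\tau_1^\kappa\le L$. This gives the upper bound. It also shows that all solutions with data in $\mathcal A$ have norm $\ls\ep$ for the weight $W\jk^{-1}\exp((\tau_1/e)^\kappa|k|)$.

Take two such solutions and set $\Delta(t)=\|h(t)-\tilde h(t)\|_{H^r}$. Proposition \ref{prop:nl} with the weight $w_0$ gives $\Delta(t)\ls\Delta(0)$. Now let $X$ and $q$ be those of the backward weight in case (2), with $\gamma=1$, $t_0=0$, and a fixed small $\tau\le\tau_1/e^2$. Use
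\[
w=w_0\exp(X^\kappa),\qquad\omega=\jk^{3/2}\exp((\tau\xi)^\kappa|k|_K).
\]
This triple is strongly admissible by \eqref{sub}. Both solutions have $\omega^\sharp$-norm $\ls\ep$ by \eqref{room}. If $h_0-\tilde h_0$ is a multiple of $\cos(Kx_1)$, then Proposition \ref{prop:nl} and \eqref{onQ} give
\begin{equation}\label{diff}
e^{2\tau^\kappa K}\Delta(0)^2\le C_Ke^{2(\delta T)^\kappa}\Delta(T)^2+C\int_0^Te^{2(2+2\delta t)^\kappa}\Delta(t)^2\,dt .
\end{equation}

Put $\vartheta=\tau^\kappa/(2L)\le1/2$ and $C_L=4(2\delta)^\kappa/\vartheta$. The sets
\[
\mathcal C_j=\{h_0\in\mathcal A\mid\|h(t)\|_{H^r}^2\le je^{-C_Lt^\kappa}\text{ for all }t\ge0\}
\]
are closed in $\mathcal A$, because $\Delta(t)\ls\Delta(0)$. Suppose $h_0$ is an interior point of $\mathcal C_j$. Then for some $\eta>0$ and all $K\in\mathbb N$,
\[
\tilde h_0=h_0+\eta K^{-s-3/2}e^{-LK}\cos(Kx_1)\in\mathcal C_j .
\]
Combining the two available bounds on $\Delta$ gives $\Delta(t)\le C_j\Delta(0)^{1-\vartheta}\exp(-2(2\delta t)^\kappa)$. Insert this in \eqref{diff} and let $T\to\infty$. We find that $e^{\tau^\kappa K}\Delta(0)^\vartheta$ is bounded independently of $K$. But this quantity is at least $c\eta^\vartheta K^{-s-3/2}e^{\tau^\kappa K/2}$, a contradiction. So every $\mathcal C_j$ is nowhere dense, and Baire's theorem gives the lower bound.
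\end{proof}

\subsection{The asymptotic profile}

We conclude by identifying the leading term of a solution. For large $|k|$ and $0\le\nu\le1$, the form $\fa-\nu(\cdot,\cdot)$ is coercive on $\mathcal V_k$. Define $\phi_k^\nu\in\mathcal V_k$ by $\fa(\varphi,\phi_k^\nu)-\nu(\varphi,\phi_k^\nu)=\varphi_N(\ell)$ for all $\varphi\in\mathcal V_k$. Then
\[
m_k(\nu):=(\phi_k^\nu)_N(\ell)=\sup_{0\ne\varphi\in\mathcal V_k}\frac{|\varphi_N(\ell)|^2}{\fa(\varphi,\varphi)-\nu|\varphi|_0^2}=m_k\big(1+O(|k|^{-2})\big).
\]
Since $\mu m_k\to0$, there is a $k_0$ such that $\nu=\mu m_k(\nu)$ has a root in $(0,1)$ whenever $|k|\ge k_0$. Let $\nu_k$ be the smallest root. By \eqref{mk},
\[
\nu_k=\frac{\mu(k)}{2|k|}\big(1+O(|k|^{-2})\big).
\]

\begin{thm}\label{thm:profile}
For every small solution, either $E$ decays exponentially, or there are coefficients $(a_k)_{|k|\ge k_0}$, infinitely many of them nonzero, with $\sum\mu|a_k|^2<\infty$ and the following property. The function $h^a(x,t)=\sum a_ke^{-\nu_kt+ik\cdot x}$ satisfies, as $t\to\infty$,
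\[
\|h(t)-h^a(t)\|_{H^r}=o\big(\|h^a(t)\|_{H^r}\big),\qquad E(t)=\frac{1+o(1)}2\sum_k\mu(k)|a_k|^2e^{-2\nu_kt}.
\]
The second alternative holds whenever $h(1)$ is not real analytic.
\end{thm}

\begin{proof}
Let $\mathcal Z$ be the space of data $(V,h)$ with the norm $\|\cdot\|_{w_0}$. Let $\mathcal S(t)$ be the solution operator of \eqref{L} with $b=0$ and $\F=0$. It acts on each frequency separately, and it is uniformly bounded on $\mathcal Z$ by \eqref{fwd}. Each single frequency decays exponentially, by \eqref{fwd} at that frequency with the weight $w_0e^{ct}$ for a small $c=c(k)$.

For $|k|\ge k_0$ set $\phi=\phi_k^{\nu_k}$, $\mathbf e_k=(-\mu\phi,1)$, and $\pi_k(V,h)=h+(V,\phi)$. The equations in \eqref{vh} with $\Gamma=0$ show that
\[
\mathcal S(t)\mathbf e_k=e^{-\nu_kt}\mathbf e_k,\qquad\pi_k\mathcal S(t)=e^{-\nu_kt}\pi_k .
\]
We have $|\phi|_1\ls\jk^{-1/2}$. Increasing $k_0$, we may assume $\pi_k\mathbf e_k=1-\mu|\phi|_0^2\ge1/2$. So the projections onto $\mathbf e_k$ along $\ker\pi_k$ are bounded in $\mathcal Z$, uniformly in $k$.

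On $\ker\pi_k$ we have $|h|\ls\jk^{-3/2}|V|_0$. Hence the energy $|V|_0^2+\mu|h|^2$ is comparable to $|V|_0^2$, and its derivative is $-2\fa(V,V)$. This and the boundedness of $\mathcal S$ give, for $t\ge1$ and uniformly in $k$,
\[
|V(t)|_1^2\ls\int_{t-1}^t|V|_1^2\ls e^{-ct}|V(0)|_0^2 .
\]
Thus $\mathcal Z=\mathcal Z_s\oplus\mathcal Z_f$, where $\mathcal Z_s$ consists of the sums $\sum a_k\mathbf e_k$ with the equivalent norm $(\sum\mu|a_k|^2)^{1/2}$, and $\|\mathcal S(t)\|\le C\rho_0^t$ on $\mathcal Z_f$ for some $\rho_0\in(0,1)$. Move into $\mathcal Z_f$ the finitely many $\mathbf e_k$ with $e^{-\nu_k}\le\rho_0$. Give $\mathcal Z_f$ the equivalent norm $\sup_{j\ge0}\rho_0^{-j}\|\mathcal S(j)\,\cdot\,\|$. Then $\mathcal S(1)$ satisfies the hypotheses of Lemma \ref{lem:lev}.

Let $Z_j=(V(j),h(j))$. On $(0,1)$, the shifted solution $z(\cdot+j)$ has $\omega^\sharp$-norm at most $\ep_j:=C\ep(1+j)^{-2}$ for $\omega=\jk^{3/2}$. View it as a solution of the linear problem with $b=0$, with the term $T_{b(z)}h$ included in the forcing. By Lemma \ref{lem:prod}, this forcing has $w_0$-norm $\ls\ep_j\|z(\cdot+j)\|_{w_0}$. By \eqref{fwd} and absorption, it is $\ls\ep_j\|Z_j\|$. Applying \eqref{fwd} to the difference from the linear solution with data $Z_j$, we get
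\[
\|Z_{j+1}-\mathcal S(1)Z_j\|\ls\ep_j\|Z_j\| .
\]
Note that the $w_0$-norm controls $\sup_t\|h\|_{H^r}$ and $\|u\|_{L^2_tL^2}$. If $Z_j$ decays exponentially, then so does $\int_j^{j+1}E$, and so does $E$ by monotonicity.

Otherwise Lemma \ref{lem:lev} gives $a\in\mathcal Z_s$ with $\|Z_j-\mathcal S(j)a\|=o(\|Z_j\|)$, and $\|Z_j\|^{1/j}\to1$. Put $P(t)=\frac12\sum\mu|a_k|^2e^{-2\nu_kt}$, so that $P(j)\asymp\|Z_j\|^2$ for large $j$. Every fixed term of $P$ is $o(P)$. Hence infinitely many $a_k$ are nonzero, and $P(t+1)/P(t)\to1$ because $\nu_k\to0$. The linear solution $z^a$ with data $a$ has kinetic energy $o(P)$, because $\mu|\phi|_0^2\to0$ as $|k|\to\infty$. By \eqref{fwd}, the $w_0$-norm of $z-z^a$ on $(j,j+1)$ is $o(P(j)^{1/2})$. This proves the assertion about $h$ and gives $\int_j^{j+1}E=(1+o(1))P(j)$. Since $E$ and $P$ are nonincreasing, $E(t)/P(t)\to1$.

The last assertion follows from Theorem \ref{thm:main}(2) with $\gamma=1$.
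\end{proof}

\appendix
\section{A Levinson lemma without a spectral gap}

In the following lemma, each coefficient of the limiting profile is read off at its own time, namely the first time at which the slower modes dominate.

\begin{lem}\label{lem:lev}
Let $\mathcal Z=\mathcal Z_s\oplus\mathcal Z_f$ carry the norm $|Z|^2=|Z^s|^2+|Z^f|^2$, where $\mathcal Z_s$ is a weighted $\ell^2$ space and $\mathcal Z_f$ is a Banach space. Let $0<\rho_0<1$. Suppose $S$ acts on $\mathcal Z_s$ by multiplication by numbers $\rho_k\in(\rho_0,1)$, and on $\mathcal Z_f$ with norm at most $\rho_0$. Let
\[
Z_{j+1}=SZ_j+r_j,\qquad|r_j|\le\ep_j|Z_j|,\qquad\sum_j\ep_j<\infty .
\]
Then either $Z_j$ decays exponentially, or $|Z_j|^{1/j}\to1$ and $|Z_j-S^ja|=o(|Z_j|)$ for some $a\in\mathcal Z_s$.
\end{lem}

\begin{proof}
Assume that $Z_j$ does not decay exponentially. In particular no $Z_j$ vanishes. Since $S$ is invertible on $\mathcal Z_s$, we may discard finitely many terms and assume that $\sum\ep_j$ is small in terms of $\rho_0$.

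For $\rho\in(\rho_0,1)$ let $P_j$ be the norm of the part of $Z_j^s$ with $\rho_k>\rho$, and let $Q_j$ be the norm of the rest of $Z_j$. Then
\[
P_{j+1}\ge\rho P_j-\ep_j|Z_j|,\qquad Q_{j+1}\le\rho Q_j+\ep_j|Z_j| .
\]
Let $n(\rho)$ be the first $j$ with $P_j\ge Q_j$. For $j<n(\rho)$ we have $|Z_j|\le2Q_j$ and $Q_{j+1}\le(\rho+2\ep_j)Q_j$. Hence $n(\rho)<\infty$. Using $|Z_{j+1}|\le(1+\ep_j)|Z_j|$ for the last step, we also get
\begin{equation}\label{before}
|Z_m|\le C\rho^{m-j}|Z_j|\qquad\text{for }j\le m\le n(\rho).
\end{equation}
Next, if $Q_j\le2P_j$, then $P_{j+1}\ge(\rho-3\ep_j)P_j$ and $Q_{j+1}/P_{j+1}\le Q_j/P_j+C\ep_j$. By induction $Q_j\le2P_j$ for all $j\ge n(\rho)$, and so
\begin{equation}\label{after}
|Z_m|\ge C^{-1}\rho^{m-j}|Z_j|\qquad\text{for }n(\rho)\le j\le m .
\end{equation}
The constants depend only on $\rho_0$. Since $Z_j$ is bounded and $\rho$ is arbitrary, $|Z_j|^{1/j}\to1$.

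Put $n_k=n(\rho_k)$ and $a_k=\rho_k^{-n_k}Z_{n_k}(k)$. Then
\[
Z_m(k)-\rho_k^ma_k=\sum_{n_k\le j<m}\rho_k^{m-1-j}r_j(k)-\sum_{m\le j<n_k}\rho_k^{m-1-j}r_j(k).
\]
Let $\vartheta_{j,m}$ be the supremum of $\rho_k^{m-j}|Z_j|/|Z_m|$ over those $k$ for which the index $j$ occurs on the right, and let it be zero if there are none. By \eqref{after} for the first sum and \eqref{before} for the second, $\vartheta_{j,m}\le C$. Minkowski's inequality gives
\[
|Z_m^s-S^ma|\le\rho_0^{-1}|Z_m|\sum_j\ep_j\vartheta_{j,m}.
\]
Taking $m=0$ shows that $a\in\mathcal Z_s$.

For each fixed $j$ we have $P_j\to0$ as $\rho\to1$, and therefore $n(\rho)\to\infty$. If $m>j$, only those $k$ with $n_k\le j$ enter $\vartheta_{j,m}$, and their $\rho_k$ are bounded away from $1$. Since $|Z_m|^{1/m}\to1$, it follows that $\vartheta_{j,m}\to0$ as $m\to\infty$. Dominated convergence gives $|Z_m^s-S^ma|=o(|Z_m|)$.

Finally, fix $\rho\in(\rho_0,1)$. By \eqref{after}, $|Z_j|\le C'\rho^{j-m}|Z_m|$ for all $j\le m$, with $C'$ depending on the sequence. Hence
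\[
|Z_m^f|\le\rho_0^m|Z_0|+\sum_{j<m}\rho_0^{m-1-j}\ep_j|Z_j|\le\frac{C'}{\rho_0}\,|Z_m|\Big((\rho_0/\rho)^m+\sum_{j<m}(\rho_0/\rho)^{m-j}\ep_j\Big)=o(|Z_m|).\qedhere
\]
\end{proof}

\end{document}
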